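\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title{The L\"uders product is the only sequential product\\
in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
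\maketitle

\begin{abstract}
Gudder asked whether $a^{1/2}ba^{1/2}$ is the only sequential product on
the effects of a complex Hilbert space. Liu and Wu showed that in finite
dimensions $a^{1/2+it}ba^{1/2-it}$ is another one. We prove that on every
infinite-dimensional Hilbert space the answer is \emph{positive}, with no
continuity or other additional assumption. More generally, the effects of
a von Neumann algebra carry exactly one sequential product if and only if
the algebra is the direct sum of an abelian and a properly infinite
algebra. For $t\ne0$, the Liu--Wu formula defines a sequential product if
and only if the algebra is finite. We also list all sequential products on
the matrix algebras, which completes the classification for every complex
Hilbert space.
\end{abstract}

\section{Introduction}

Let $M$ be a von Neumann algebra and $\E(M)=\{a\in M:0\le a\le1\}$ its set
of \emph{effects}. For a complex Hilbert space $H$ we write
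$\E(H)=\E(B(H))$. Given a binary operation $\circ$ on $\E(M)$, write $a|b$
if $a\circ b=b\circ a$. Following Gudder and Greechie \cite{GG02}, we call
$\circ$ a \emph{sequential product} if the following hold.
\begin{itemize}
\item[(S1)] If $b+c\le1$, then $a\circ(b+c)=a\circ b+a\circ c$.
\item[(S2)] $1\circ a=a$.
\item[(S3)] If $a\circ b=0$, then $a|b$.
\item[(S4)] If $a|b$, then $a|(1-b)$, and
$a\circ(b\circ c)=(a\circ b)\circ c$ for all $c$.
\item[(S5)] If $c|a$ and $c|b$, then $c|(a\circ b)$, and $c|(a+b)$
whenever $a+b\le1$.
\end{itemize}
For $t\in\R$ put
\[
a\circ_t b=a^{1/2+it}\,b\,a^{1/2-it},
\]
with the convention $0^{1/2\pm it}=0$. The \emph{L\"uders product}
$\circ_0$ is a sequential product on every $\E(H)$ \cite{GN,GG02}, and so
on every $\E(M)$. Gudder \cite[Problem~2]{Gu} asked whether it is the only
one on $\E(H)$.

\subsection*{Previous results}

Liu and Wu \cite[Theorem~4.3 and Remark~1]{LW} proved that every $\circ_t$
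is a sequential product when $\dim H<\infty$. They also found the possible
forms of a single map $b\mapsto a\circ b$ when $\dim H=2$. Shen and Wu
\cite[Theorem~3.1]{SW}, again for $\dim H<\infty$, showed that an operation
of the special form $f_a(a)\,b\,f_a(a)^*$ is a sequential product exactly
when $|f_a(\lambda)|^2=\lambda$ on the spectrum of $a$ and
$f_a(a)f_b(b)\in\T f_{ab}(ab)$ for commuting $a,b$. They observed that in
dimension two the parameter $t$ may depend on the eigenbasis of $a$
\cite[Example~3.2]{SW}.

The known uniqueness theorems all use conditions beyond (S1)--(S5).
Gudder and Greechie \cite{GG05} prescribe the form of $a\circ p$ for
rank-one projections $p$. Gudder and Latr\'emoli\`ere \cite{GL} assume
trace duality and strong continuity. Westerbaan and Westerbaan \cite{WW}
use universal properties, naturality and a symmetry axiom. Van de Wetering
\cite{vdW} uses invariance under order isomorphisms, symmetry for an inner
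product, or preservation of inverses.

Since \cite{LW}, Gudder's problem has been regarded as having a negative
answer. To my knowledge, however, neither the problem itself nor the
validity of the Liu--Wu theorem has been settled in infinite dimensions.

\subsection*{New results}

We settle both questions for all von Neumann algebras. No separability,
continuity or normality hypothesis is made.

\begin{main}\label{A}
The L\"uders product is the only sequential product on $\E(M)$ if and only
if $M$ is the direct sum of an abelian and a properly infinite von Neumann
algebra (either summand may be zero). In particular, if $\dim H=\infty$,
then $a^{1/2}ba^{1/2}$ is the only sequential product on $\E(H)$.
\end{main}

Thus uniqueness also holds for all factors of types $\mathrm{II}_\infty$
and $\mathrm{III}$. The next result gives the exact range of validity of
the Liu--Wu theorem.

\begin{main}\label{B}
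Let $t\ne0$. Then $\circ_t$ is a sequential product on $\E(M)$ if and only
if $M$ is a finite von Neumann algebra.
\end{main}

The method also gives the full list in finite dimensions. By a
\emph{character} we mean an arbitrary, possibly discontinuous,
homomorphism $\chi$ from the multiplicative group $(0,\infty)$ to the unit
circle $\T$. Put $f_\chi(\lambda)=\lambda^{1/2}\chi(\lambda)$ and
$f_\chi(0)=0$.

\begin{main}\label{C}
\begin{enumerate}
\item[\rm(i)] For $3\le n<\infty$, the formula
$a\circ b=f_\chi(a)\,b\,f_\chi(a)^*$ gives a bijection between characters
and sequential products on $\E(\C^n)$.
\item[\rm(ii)] Sequential products on $\E(\C^2)$ are in bijection with
families of characters $(\chi_p)$, indexed by the rank-one projections,
such that $\chi_p=\chi_{1-p}$. The product is
$a\circ b=f_{\chi_p}(a)\,b\,f_{\chi_p}(a)^*$, where $p$ is any rank-one
projection commuting with $a$.
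\end{enumerate}
\end{main}

That these formulas define sequential products follows from \cite{SW}. The
point of Theorem~\ref{C} is that there are no others. We do not attempt
such a list for general finite von Neumann algebras.

The proof of Theorem~\ref{A} has two main steps. The first is an automatic
continuity argument, based on the Weyl relations, which leaves only the
Liu--Wu formula with a central parameter (Proposition~\ref{auto}). The
second shows that this formula violates (S4) unless the parameter is zero.
For this we construct \emph{noncommuting} effects with
$a\circ_tb=b\circ_ta$, using the bilateral shift and the implicit function
theorem (Proposition~\ref{pair}).

We use the comparison theory of projections freely
\cite[Chapter~6]{KR}. We also use two theorems of Kadison. First, a unital
linear order automorphism of a unital $C^*$-algebra is a Jordan
$*$-automorphism \cite{K52}. Second, for a Jordan $*$-automorphism of a von
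Neumann algebra $M$ there is a central projection $c$ such that the map is
multiplicative on $Mc$ and antimultiplicative on $M(1-c)$ \cite{K51}. We
write $p^\perp=1-p$ and $(\Ad u)(x)=uxu^*$.

\section{The structure of an arbitrary sequential product}

In this section $\circ$ is any sequential product on $\E(M)$. For
$M=B(H)$ the first lemma is due to Shen and Wu \cite[Section~2]{SW}, and we
follow their argument.

\begin{lemma}\label{linear}
For each effect $a$, the map $b\mapsto a\circ b$ extends uniquely to a
positive linear map $L_a:M\to M$. Moreover:
\begin{enumerate}
\item[\rm(i)] $L_a(x)=ax$ whenever $x\in M$ commutes with $a$;
\item[\rm(ii)] $L_aL_b=L_{ab}$ whenever the effects $a,b$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S1) the map is additive, monotone, and homogeneous for rational scalars
in $[0,1]$. By monotonicity it is homogeneous for all scalars in $[0,1]$.
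It therefore extends by scaling to $M_+$, and then linearly to $M$. Being
positive, $L_a$ is bounded. Since $a\circ0=0$, we have $a|0$ by (S3) and
$a|1$ by (S4). Thus $a\circ1=a$, and $a\circ b\le a$ for all $b$.

Let $p$ be a projection. From $p|p$ and (S4) we get $p|p^\perp$. The effect
$p\circ p^\perp=p^\perp\circ p$ lies below both $p$ and $p^\perp$, so it is
$0$. If $c\le p^\perp$ is an effect, then $p\circ c=0$ and so $p|c$. If
$c\le p$, then likewise $c\circ p^\perp=p^\perp\circ c=0$, so $c|p$ by (S4)
and $p\circ c=c\circ p=c$. If $p$ commutes with $a$, then (S5) applied to
$a=ap+ap^\perp$ gives $p|a$, and hence $L_a(p)=p\circ a=ap$. Projections
span a norm-dense subspace of $\{a\}'\cap M$, which proves (i).

For commuting effects, (i) gives $a\circ b=ab=b\circ a$. So (ii) follows
from (S4).
\end{proof}

\begin{lemma}\label{invertible}
A sequential product is determined by the maps $L_a$ with $a$ invertible.
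\end{lemma}

\begin{proof}
Let $a,b$ be effects and $0<\varepsilon<1$. Put
$p=1_{[\varepsilon,1]}(a)$ and $a_\varepsilon=ap+p^\perp$, an invertible
effect. Since $L_p(pbp)=pbp$ and $L_aL_p=L_{ap}=L_{a_\varepsilon}L_p$, we
have $L_a(pbp)=L_{a_\varepsilon}(pbp)$.

For a state $\omega$, the positive functional
$\varphi=\omega(L_a(\cdot))$ satisfies $\varphi(1)\le1$ and
$\varphi(p^\perp)=\omega(ap^\perp)\le\varepsilon$. As
$b-pbp=p^\perp b+pbp^\perp$, the Cauchy--Schwarz inequality gives
$|\varphi(b-pbp)|\le2\sqrt\varepsilon$. Hence
$\|L_a(b)-L_{a_\varepsilon}(pbp)\|\le2\sqrt\varepsilon$.
\end{proof}

The next proof starts from the observation, also used in \cite{vdW}, that
$L_a$ is an order automorphism when $a$ is invertible.

\begin{lemma}\label{alpha}
There are $*$-automorphisms $\alpha_h$ of $M$, for $h\in M_\sa$, such that
\begin{equation}\label{polar}
L_a(x)=a^{1/2}\alpha_{\log a}(x)\,a^{1/2}
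\end{equation}
for every invertible effect $a$, and
\begin{itemize}
\item[\rm(A1)] $\alpha_h(x)=x$ if $hx=xh$;
\item[\rm(A2)] $\alpha_{h+k}=\alpha_h\alpha_k$ if $hk=kh$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ be an invertible effect and choose $\lambda>0$ with
$\lambda a^{-1}\le1$. By Lemma~\ref{linear}, the positive map
$\lambda^{-1}L_{\lambda a^{-1}}$ is the inverse of $L_a$. Thus
$\beta_a(x)=a^{-1/2}L_a(x)a^{-1/2}$ is a unital order automorphism, and
hence a Jordan $*$-automorphism. It fixes $\{a\}'\cap M$ pointwise.

Jordan automorphisms preserve products of the form $yxy$. So if $b$ is an
invertible effect commuting with $a$, then
$\beta_a(b^{1/2}xb^{1/2})=b^{1/2}\beta_a(x)b^{1/2}$. Now $L_{ab}=L_aL_b$
gives $\beta_{ab}=\beta_a\beta_b$. In particular
$\beta_a=(\beta_{a^{1/2}})^2$. The map $\beta_{a^{1/2}}$ fixes the centre,
so it preserves both summands of its decomposition into a multiplicative
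and an antimultiplicative part. Its square $\beta_a$ is therefore
multiplicative.

Finally, $\beta_{\lambda a}=\beta_{\lambda1}\beta_a=\beta_a$ for
$0<\lambda\le1$. So $\alpha_h=\beta_{\exp(h-m1)}$ does not depend on the
choice of $m\ge\|h\|$, and it has the required properties.
\end{proof}

\begin{lemma}\label{matrix}
Suppose $M=N\otimes M_n(\C)$, where $N$ is a von Neumann algebra and
$n\ge2$. There is a map $u$ from $N_\sa$ to the unitary group of $N$ such
that
\begin{equation}\label{diagonal}
\alpha_{\diag(h_1,\dots,h_n)}=\Ad\diag\bigl(u(h_1),\dots,u(h_n)\bigr),
\end{equation}
and, for $h,k\in N_\sa$ and $x\in N$,
\begin{itemize}
\item[\rm(U1)] $u(h+k)=u(h)u(k)$ if $hk=kh$;
\item[\rm(U2)] $u(h)x=xu(k)$ if $hx=xk$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_{ij}$ be the matrix units. Fix $i$ and $h\in N_\sa$. By (A1),
$\gamma=\alpha_{h\otimes e_{ii}}$ fixes $1\otimes e_{ii}$ and all
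$x\otimes e_{jl}$ with $j,l\ne i$. Choose $j\ne i$. The partial isometry
$\gamma(1\otimes e_{ij})$ has the same initial and final projections as
$1\otimes e_{ij}$, so it equals $u_i(h)\otimes e_{ij}$ for a unitary
$u_i(h)\in N$. The elements on which we have evaluated $\gamma$ generate
$M$ as a $*$-algebra. Hence $\gamma$ is conjugation by the diagonal unitary
with $u_i(h)$ in place $i$ and $1$ elsewhere. By (A2),
\[
\alpha_{\diag(h_1,\dots,h_n)}
=\Ad\diag\bigl(u_1(h_1),\dots,u_n(h_n)\bigr).
\]
Since $\alpha_{h\otimes1}$ fixes every $1\otimes e_{ij}$, all the $u_i(h)$
are equal. This proves \eqref{diagonal}.

For (U1), apply
$\alpha_{(h+k)\otimes e_{11}}
=\alpha_{h\otimes e_{11}}\alpha_{k\otimes e_{11}}$
to $1\otimes e_{12}$. For (U2), note that if $hx=xk$ then
$x\otimes e_{12}$ commutes with $\diag(h,k,0,\dots,0)$, and use (A1).
\end{proof}

\section{Finite algebras}

In the presence of a trace, a single identity replaces the spectral
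induction of \cite{LW} and the use of Kaplansky's theorem \cite{Kap} in
\cite{SW}.

\begin{lemma}\label{finite}
Let $M$ be a finite von Neumann algebra. Suppose that for each effect $a$
we are given $x_a\in\{a\}''$ with $x_a^*x_a=a$, and that
$x_ax_b\in\T x_{ab}$ for commuting effects $a,b$. Then
$a\circ b=x_abx_a^*$ is a sequential product on $\E(M)$.
\end{lemma}

\begin{proof}
Each $x_a$ is normal, so $0\le a\circ b\le a$. If $ab=ba$, then
$a\circ b=ab=b\circ a$. For the converse, let $\tau$ be a tracial state and
put $y=x_b$. Using $y^*y=yy^*=b$ and $x_a^*ax_a=a^2$, we obtain
\[
\tau\bigl([a,y]^*[a,y]\bigr)=2\tau(a^2b)-2\tau(ayay^*)
=2\tau\bigl(a\,(a\circ b-b\circ a)\bigr).
\]
In a finite von Neumann algebra, every nonzero positive element is nonzero
under some tracial state. So $a|b$ implies $[a,y]=0$, and therefore
$ab=ba$. Thus $a|b$ if and only if $ab=ba$.

Axioms (S1) and (S2) are clear. If $a\circ b=0$, then $x_ab^{1/2}=0$, so
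$ab=0=ba$; this is (S3). Axiom (S4) follows from $x_ax_b\in\T x_{ab}$.
Finally, an effect commuting with $a$ and $b$ commutes with $x_abx_a^*$ and
with $a+b$, which gives (S5).
\end{proof}

Taking $x_a=a^{1/2+it}$ proves the ``if'' part of Theorem~\ref{B}.

\begin{proof}[Proof of Theorem~\ref{C}]
The operations in (i) are sequential products by Lemma~\ref{finite}. In
(ii), the operator $x_a=f_{\chi_p}(a)$ does not depend on the choice of $p$
unless $a$ is scalar, and then it changes only by a factor in $\T$. For
commuting $a,b$, the same $p$ can be used for $a$, $b$ and $ab$. So
Lemma~\ref{finite} applies again.

Conversely, let $\circ$ be a sequential product on $\E(M)$, where
$M=M_n(\C)$ and $n\ge2$. Fix an orthonormal basis and apply
Lemma~\ref{matrix} with $N=\C$. Then $\chi(\lambda)=u(\log\lambda)$ is a
character, and $L_a(x)=f_\chi(a)xf_\chi(a)^*$ for every invertible diagonal
effect $a$. If $p$ is a diagonal rank-one projection, then
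\[
L_{\lambda p+p^\perp}(v)=\lambda^{1/2}\chi(\lambda)\,v
\qquad(0<\lambda\le1,\ v\in pMp^\perp).
\]
Thus $\chi$ is determined by $\circ$ and $p$ alone; call it $\chi_p$. Two
orthogonal rank-one projections $p,q$ are diagonal in a common basis, so
$\chi_p=\chi_q$. For $n\ge3$, any two rank-one projections are orthogonal
to a third, so all the $\chi_p$ coincide. By Lemma~\ref{invertible},
$\circ$ is the product described in (i) or (ii). The last display also
shows that different data give different products.
\end{proof}

\section{Noncommuting effects with $a\circ_tb=b\circ_ta$}

\begin{proposition}\label{pair}
Let $t_0\ne0$. There are a compact interval $I$ with $t_0$ in its interior
and norm-continuous maps $t\mapsto a_t$ and $t\mapsto b_t$ from $I$ to
$\E(\ell^2(\Z))$ such that, for all $t\in I$, the spectra of $a_t$ and
$b_t$ lie in $(0,1)$ and
\[
a_t\circ_tb_t=b_t\circ_ta_t,\qquad
a_t\circ_t(1-b_t)\ne(1-b_t)\circ_ta_t .
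\]
\end{proposition}

Throughout this section $s=\frac12+it$. For $T=a^sb^{\bar s}$ we have
\begin{equation}\label{normal}
TT^*=a\circ_tb,\qquad T^*T=b\circ_ta .
\end{equation}
So we need $T$ to be normal. We start from a commuting pair of nonscalar
positive operators with $A^sB^{\bar s}=1$. Among the first-order variations
of $A^sB^{\bar s}$ at this pair we find a normal operator that does not
commute with $B$. The implicit function theorem then turns this variation
into an exact solution.

\subsection{The Banach spaces}

Let $(\delta_n)$ be the standard basis of $\ell^2(\Z)$ and let
$V\delta_n=\delta_{n+1}$. Let $P$ be the projection onto the closed span of
the $\delta_n$ with $n<0$, and let $Q=1-P$. Then
\begin{equation}\label{shift}
PVQ=0,\qquad PVP=PV,\qquad QVQ=VQ,
\end{equation}
and $[Q,V]=-[P,V]=QVP$ is the matrix unit sending $\delta_{-1}$ to
$\delta_0$.

For a $\Z\times\Z$ matrix $X$ put
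\[
\|X\|_\cS=\max\Bigl\{\sup_i\sum_j|X_{ij}|,\ \sup_j\sum_i|X_{ij}|\Bigr\},
\qquad
\|X\|_\cR=\sum_{i,j}|X_{ij}|,
\]
and let $\cS$ and $\cR$ be the spaces on which these norms are finite. Then
$\cS$ is a unital Banach $*$-algebra, and by Schur's test it is
contractively included in $B(\ell^2(\Z))$. The Banach space $\cR$ is a
$*$-ideal of $\cS$, with
\[
\|R\|_\cS\le\|R\|_\cR,\qquad
\|XRY\|_\cR\le\|X\|_\cS\|R\|_\cR\|Y\|_\cS .
\]
By the Leibniz rule,
\[
\cA=\{X\in\cS:[P,X]\in\cR\},\qquad
\|X\|_\cA=\|X\|_\cS+\|[P,X]\|_\cR,
\]
is a unital Banach $*$-algebra. It contains $P$ and $V$, and $\cR$ is
continuously included in it. Put
\[
\cD=\{x\in\cA:x=x^*,\ [P,x]=0\},\qquad \cC=P\cR Q,
\]
with the norms of $\cA$ and $\cR$ respectively. The map
$X\mapsto PXQ=P[P,X]Q$ is bounded from $\cA$ to $\cC$. From now on all
these spaces are regarded as real Banach spaces.

The next lemma uses a discrete form of Friedrichs' $\Gamma$-operation
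\cite{Fr}. The operator $J_R$ need not belong to $\cR$; what matters is
that its commutator with $V$ does.

\begin{lemma}\label{friedrichs}
There is a bounded real-linear map $R\mapsto J_R$ from $\cC$ to the
skew-adjoint elements of $\cS$ such that $R\mapsto[J_R,V]$ and
$R\mapsto[J_R,V^*]$ are bounded from $\cC$ to $\cR$, and
\[
P[J_R,V]Q=R .
\]
\end{lemma}

\begin{proof}
Define a matrix $\Gamma$ by $\Gamma_{ij}=\sum_{n\ge0}R_{i-n,\,j-n-1}$. Each
entry of $R$ occurs at most once in any given row or column of $\Gamma$, so
$\|\Gamma\|_\cS\le\|R\|_\cR$. Also
\[
[\Gamma,V]_{ij}=\Gamma_{i,j+1}-\Gamma_{i-1,j}=R_{ij}.
\]
Put $G=P\Gamma Q$ and $J_R=G-G^*$. Then
\[
[G,V]=P\Gamma[Q,V]+R+[P,V]\Gamma Q,
\]
so $\|[G,V]\|_\cR\le3\|R\|_\cR$. The remaining bounds follow from
$[G^*,V]=V[G,V]^*V$ and $[J_R,V^*]=[J_R,V]^*$. By \eqref{shift},
\[
P[G,V]Q=P\Gamma QVQ-PVP\Gamma Q=P[\Gamma,V]Q=R .
\]
Finally $P[G^*,V]Q=0$, because $PG^*=0=G^*Q$.
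\end{proof}

\subsection{Proof of Proposition~\ref{pair}}

\emph{Step 1: a family of products $A^sB^{\bar s}$.}
For $t\ne0$ put
\[
r=e^{-\pi/t},\qquad h_t=\frac{2\pi}{t}\,Q,\qquad D=P+r^{-1}Q .
\]
Then $r>0$, $r\ne1$, and $e^{sh_t}=e^{\bar sh_t}=D$. Let
$\cX=\cD\times\cD\times\cC$. For $\xi=(x,y,C)\in\cX$, put $K=C-C^*$ and
define positive invertible operators
\[
A_t(\xi)=e^Ke^{h_t+x}e^{-K},\qquad B_t(\xi)=e^{-h_t+y}.
\]
Since $e^K$ is unitary and $h_t$ commutes with $x$ and $y$,
\[
\Phi_t(\xi):=A_t(\xi)^sB_t(\xi)^{\bar s}
=e^KDe^{sx}e^{-K}D^{-1}e^{\bar sy}.
\]
This is a smooth function of $(t,\xi)$ with values in the Banach algebra
$\cA$, and $\Phi_t(0)=1$. From $DCD^{-1}=rC$ and $DC^*D^{-1}=r^{-1}C^*$ we
get
\[
\Phi_t'(0)\xi=sx+\bar sy+K-DKD^{-1}
=\tfrac12(x+y)+it(x-y)+(1-r)(C+r^{-1}C^*).
\]
Because $t\ne0$, every element of $\cA$ commuting with $P$ is uniquely of
the form $\frac12(x+y)+it(x-y)$ with $x,y\in\cD$. Define a bounded
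real-linear map
\[
\Lambda_t:\cA\to\cC,\qquad \Lambda_t(X)=P(X-rX^*)Q .
\]
Its kernel consists of the $X$ with $QXP=r^{-1}(PXQ)^*$. Hence
\begin{equation}\label{tangent}
\Phi_t'(0)\ \text{is a bijection from $\cX$ onto }\ker\Lambda_t .
\end{equation}

\medskip\noindent
\emph{Step 2: a family of normal operators.}
The operator $Z_t=V+rV^*$ is normal, and $Z_t-rZ_t^*=(1-r^2)V$. By
\eqref{shift},
\begin{equation}\label{direction}
\Lambda_t(Z_t)=0,\qquad QZ_tP=QVP\ne0 .
\end{equation}
For $R\in\cC$ consider the normal operator
\[
\Psi_t(R)=e^{J_R}Z_te^{-J_R}
=Z_t+\sum_{n\ge1}\frac1{n!}(\operatorname{ad}J_R)^{n-1}[J_R,Z_t].
\]
By Lemma~\ref{friedrichs}, $R\mapsto[J_R,Z_t]$ is a bounded linear map into
$\cR$. By the ideal property, $R\mapsto\operatorname{ad}J_R$ is a bounded
linear map into the algebra of bounded operators on $\cR$. So the series
converges in $\cR$, and $(t,R)\mapsto\Psi_t(R)$ is smooth with values in
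$\cA$. We have $\Psi_t'(0)R=[J_R,Z_t]$. As $J_R$ is skew-adjoint,
$[J_R,Z_t]^*=[J_R,Z_t^*]$, and therefore
\begin{equation}\label{transverse}
\Lambda_t\bigl(\Psi_t'(0)R\bigr)=(1-r^2)P[J_R,V]Q=(1-r^2)R .
\end{equation}

\medskip\noindent
\emph{Step 3: the implicit function theorem.}
Define a smooth map
$F:(\R\setminus\{0\})\times\R\times\cX\times\cC\to\cA$ by
\[
F(t,\varepsilon,\xi,R)
=\int_0^1\Phi_t'(\theta\varepsilon\xi)\,\xi\,d\theta-\Psi_t(R).
\]
Then $F(t,0,\xi,R)=\Phi_t'(0)\xi-\Psi_t(R)$, and
\[
\varepsilon F(t,\varepsilon,\xi,R)
=\Phi_t(\varepsilon\xi)-1-\varepsilon\Psi_t(R).
\]
By \eqref{tangent} and \eqref{direction} there is $\xi_0\in\cX$ with
$\Phi_{t_0}'(0)\xi_0=Z_{t_0}$, that is, $F(t_0,0,\xi_0,0)=0$. The partial
derivative of $F$ with respect to $(\xi,R)$ at this point is
\[
(\eta,R)\longmapsto\Phi_{t_0}'(0)\eta-\Psi_{t_0}'(0)R .
\]
This is a bijection from $\cX\times\cC$ onto $\cA$. Indeed, to obtain a
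given $X\in\cA$, \eqref{transverse} forces
$R=-(1-r^2)^{-1}\Lambda_{t_0}(X)$. For this $R$ we have
$X+\Psi_{t_0}'(0)R\in\ker\Lambda_{t_0}$, and \eqref{tangent} gives a unique
$\eta$.

By the implicit function theorem there are continuous maps
$\xi(t,\varepsilon)$ and $R(t,\varepsilon)$, defined near $(t_0,0)$, with
$\xi(t_0,0)=\xi_0$, $R(t_0,0)=0$ and
\begin{equation}\label{solution}
\Phi_t\bigl(\varepsilon\xi(t,\varepsilon)\bigr)
=1+\varepsilon\Psi_t\bigl(R(t,\varepsilon)\bigr).
\end{equation}
The right-hand side is a normal operator.

\medskip\noindent
\emph{Step 4: conclusion.}
Let $\kappa=\frac12e^{-2\pi/|t_0|}$ and put
\[
a=\kappa A_t\bigl(\varepsilon\xi(t,\varepsilon)\bigr),\qquad
b=\kappa B_t\bigl(\varepsilon\xi(t,\varepsilon)\bigr).
\]
These depend norm-continuously on $(t,\varepsilon)$, and $b$ commutes with
$P$. At $(t_0,0)$ both have spectrum in $(0,\frac12]$, and
$b=\mu P+\nu Q$ with $\mu\ne\nu$. By the strict Cauchy--Schwarz inequality,
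$\sqrt{\mu\nu}+\sqrt{(1-\mu)(1-\nu)}<1$. By continuity and
\eqref{direction}, we can fix $\varepsilon>0$ and a compact interval $I$
around $t_0$ such that for all $t\in I$ the spectra of $a$ and $b$ lie in
$(0,1)$, $Q\Psi_t(R(t,\varepsilon))P\ne0$, and
\[
\rho:=\|bP\|^{1/2}\|bQ\|^{1/2}+\|(1-b)P\|^{1/2}\|(1-b)Q\|^{1/2}<1 .
\]
We take these $a$ and $b$ as $a_t$ and $b_t$.

By \eqref{solution},
$T=a^sb^{\bar s}=\kappa\bigl(1+\varepsilon\Psi_t(R(t,\varepsilon))\bigr)$
is normal. So $a\circ_tb=b\circ_ta$ by \eqref{normal}. Also $QTP\ne0$.
Since $b$ commutes with $P$, it follows that $a$ does not, so $PaQ\ne0$.

Suppose that $a\circ_t(1-b)=(1-b)\circ_ta$. Adding $a\circ_tb=b\circ_ta$
gives
\[
a=b^sab^{\bar s}+(1-b)^sa(1-b)^{\bar s}.
\]
Multiplying by $P$ on the left and $Q$ on the right yields
$\|PaQ\|\le\rho\|PaQ\|$, a contradiction.\qed

\subsection{Central parameters and the proof of Theorem~\ref{B}}

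Let $N$ be a nonzero properly infinite von Neumann algebra. It contains
isometries $v_1,v_2,\dots$ with $\sum_jv_jv_j^*=1$. The matrix units
$v_iv_j^*$ generate a unital subfactor $\cB\subset N$ isomorphic to
$B(\ell^2)$. Let $z$ be a possibly unbounded self-adjoint operator
affiliated with the centre of $N$. For effects $a,b\in N$ with $a$
invertible, put
\[
a\circ_zb=a^{1/2}e^{iz\log a}\,b\,e^{-iz\log a}a^{1/2},
\]
where the exponentials are defined by the joint functional calculus.

\begin{lemma}\label{central}
If $z\ne0$, there are $a,b\in\E(N)$ with spectra in $(0,1)$ such that
$a\circ_zb=b\circ_za$ and $a\circ_z(1-b)\ne(1-b)\circ_za$.
\end{lemma}

\begin{proof}
Choose $t_0\ne0$ in the spectrum of $z$. Take $I$ and $a_t,b_t\in\cB$ from
Proposition~\ref{pair}, and let $c=1_I(z)$. There is a unital
$*$-homomorphism
\[
\pi:C(I,\cB)=C(I)\otimes\cB\to Nc,\qquad \pi(f\otimes x)=f(z)cx .
\]
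We claim that $\|\pi(g)\|\ge\|g(t_0)\|$ for all $g$. For small $\delta>0$,
the central projection $c_\delta=1_{[t_0-\delta,t_0+\delta]}(z)\le c$ is
nonzero. Since $\cB$ is a factor, $\|g(t_0)c_\delta\|=\|g(t_0)\|$. Moreover
$\|(\pi(g)-g(t_0))c_\delta\|\to0$ as $\delta\to0$; this is clear for
elementary tensors and follows in general by density. The claim follows.

If $g\in C(I,\cB)$ is positive and invertible, then $\pi$ sends the
function $t\mapsto g(t)^{1/2+it}$ to $\pi(g)^{1/2}e^{iz\log\pi(g)}$,
computed in $Nc$. Hence
\[
a=\pi(t\mapsto a_t)+\tfrac12c^\perp,\qquad
b=\pi(t\mapsto b_t)+\tfrac12c^\perp
\]
satisfy $a\circ_zb=b\circ_za$. The second assertion follows by applying the
claim to $g(t)=a_t\circ_t(1-b_t)-(1-b_t)\circ_ta_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The finite case is Lemma~\ref{finite}. If $M$ is not finite, it has a
nonzero properly infinite direct summand $N$. Apply Lemma~\ref{central}
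with $z=t1$, and extend $a$ and $b$ by the scalar $\frac12$ on the
complementary summand. The resulting pair violates (S4) for $\circ_t$.
\end{proof}

\section{Automatic continuity and uniqueness}

For $N=\C$, every homomorphism $u:\R\to\T$ satisfies (U1) and (U2), however
discontinuous it is. In a properly infinite algebra the same two conditions
force continuity.

\begin{proposition}\label{auto}
Let $N$ be properly infinite, and let $u$ be a map from $N_\sa$ to the
unitary group of $N$ satisfying {\rm(U1)} and {\rm(U2)}. Then there is a
self-adjoint operator $z$ affiliated with the centre of $N$ such that
$u(h)=e^{izh}$ for all $h\in N_\sa$.
\end{proposition}

\begin{proof}
Let $v_j$ and $\cB$ be as above, and let $N_0=\cB'\cap N$. Identify $\cB$
with $B(L^2(\R))$. Let $X$ and $Y$ be the position and momentum operators
affiliated with $\cB$, so that $e^{-i\sigma X}Ye^{i\sigma X}=Y+\sigma$ for
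$\sigma\in\R$. Put $e_n=1_{[-n,n]}(X)$ and $q_n=Xe_n$.

By (U2), $u(q_m)$ commutes with every element of $N$ that commutes with
$q_m$. In particular it commutes with $N_0$ and with every $e_n$. For
$m\ge n$ we have $q_me_n=e_nq_n$, so $u(q_m)e_n=e_nu(q_n)$. Since
$e_n\uparrow1$, the unitaries $u(q_m)$ converge $*$-strongly to a unitary
$U\in N$.

Let $h\in N_0$ be self-adjoint and put $W=e^{ihY}\in N$. Since $h$ commutes
with $\cB$, we have $e^{-i\sigma X}We^{i\sigma X}=e^{i\sigma h}W$. That is,
$We^{i\sigma X}W^*=e^{i\sigma(X+h)}$ for all $\sigma$, so $WXW^*=X+h$. For
$m\ge n+\|h\|$ it follows that
\[
Wq_mW^*e_n=(X+h)\,1_{[-m,m]}(X+h)\,e_n=e_n(q_m+h).
\]
Thus $q_m(W^*e_n)=(W^*e_n)(q_m+h)$. By (U2) and (U1),
\[
u(q_m)W^*e_n=W^*e_n\,u(q_m)\,u(h).
\]
Letting $m\to\infty$ and then $n\to\infty$, we obtain
\begin{equation}\label{weyl}
u(h)=U^*e^{ihY}Ue^{-ihY}\qquad(h=h^*\in N_0).
\end{equation}

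The unitaries $u(\sigma1)$, $\sigma\in\R$, are central by (U2), form a
group by (U1), and depend strongly continuously on $\sigma$ by
\eqref{weyl}. By Stone's theorem, $u(\sigma1)=e^{i\sigma z}$ for a
self-adjoint $z$ affiliated with the centre.

Suppose $h=\sum_j\lambda_jp_j$ has finite spectrum, with spectral
projections $p_j$. Then $hp_j=p_j(\lambda_j1)$, so (U2) gives
$u(h)p_j=p_je^{i\lambda_jz}$. Hence $u(h)=e^{izh}$.

Next let $h\in N_0$ be any self-adjoint element. Choose step functions
$h_k$ of $h$ with $\|h_k-h\|\to0$. By bounded convergence in the joint
functional calculus, $e^{\pm ih_kY}\to e^{\pm ihY}$ and
$e^{izh_k}\to e^{izh}$ strongly. So \eqref{weyl} gives
$u(h)=\lim_ku(h_k)=e^{izh}$.

Finally let $h\in N_\sa$ be arbitrary. The element
$\tilde h=\sum_jv_jhv_j^*$ lies in $N_0$, and $\tilde hv_1=v_1h$. By (U2),
\[
v_1u(h)=u(\tilde h)v_1=e^{iz\tilde h}v_1=v_1e^{izh}.
\]
As $v_1$ is an isometry, $u(h)=e^{izh}$.
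\end{proof}

\begin{proposition}\label{infinite}
If $M$ is properly infinite, then every sequential product on $\E(M)$ is
the L\"uders product.
\end{proposition}

\begin{proof}
Let $\alpha_h$ be the automorphisms of Lemma~\ref{alpha}. By \eqref{polar}
and Lemma~\ref{invertible}, it suffices to show that $\alpha_h=\id$ for
every $h\in M_\sa$.

\medskip\noindent
\emph{Case 1: $h$ commutes with a projection $q$ such that
$q\sim q^\perp\sim1$.}
Write $M=N\otimes M_2(\C)$ with $q=1\otimes e_{11}$. Then $N\cong qMq$ is
properly infinite. Let $u$ be the map of Lemma~\ref{matrix}. By
Proposition~\ref{auto}, $u(k)=e^{izk}$ for some $z$ affiliated with the
centre of $N$. By \eqref{polar} and \eqref{diagonal},
\[
(a\otimes1)\circ(b\otimes1)=(a\circ_zb)\otimes1
\]
for effects $a,b\in N$ with $a$ invertible. Since $\circ$ satisfies (S4),
Lemma~\ref{central} forces $z=0$. As $h$ is diagonal, \eqref{diagonal}
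gives $\alpha_h=\id$.

\medskip
Call a projection $p$ \emph{small} if $p\precsim p^\perp$.

\medskip\noindent
\emph{Case 2: $h=php$ for a small projection $p$.}
If $c$ is a central projection with $cp^\perp$ finite, then $cp$ is finite
too, so $c$ is finite and $c=0$. Hence $p^\perp$ is properly infinite, and
$p^\perp=q_1+q_2$ with $q_1\sim q_2\sim p^\perp$. Then
$1=p+p^\perp\precsim q_1+q_2=p^\perp$, so $q_1\sim q_2\sim1$. Since
$q_1^\perp\ge q_2$, also $q_1^\perp\sim1$. Case~1 applies with $q=q_1$.

\medskip\noindent
\emph{Case 3: $h$ is arbitrary.}
We claim that every nonzero projection $e$ commuting with $h$ majorizes a
nonzero small projection commuting with $h$.

Suppose first that $e$ is finite. By the comparison theorem there is a
central projection $c$ with $ce\precsim ce^\perp$ and
$c^\perp e^\perp\precsim c^\perp e$. The second relation makes $c^\perp$
finite, so $c=1$ and $e$ itself is small.

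If $e$ is not finite, then $eMe$ is not abelian. A maximal abelian
$*$-subalgebra of $eMe$ containing $he$ therefore contains a projection $f$
that is not central in $eMe$. Choose a central projection $c$ of $M$ with
$cf\precsim c(e-f)$ and $c^\perp(e-f)\precsim c^\perp f$, and put
\[
p=cf+c^\perp(e-f).
\]
Then $p\le e$ commutes with $h$, and $p\precsim e-p\le p^\perp$. If $p$
were $0$, then $f=c^\perp e$ would be central in $eMe$. This proves the
claim.

By Zorn's lemma, $1=\sum_ip_i$ for an orthogonal family of small
projections commuting with $h$. For a finite set $F$ of indices put
$p_F=\sum_{i\in F}p_i$. By (A2) and Case~2,
\[
\alpha_h=\alpha_{hp_F^\perp}\prod_{i\in F}\alpha_{hp_i}
=\alpha_{hp_F^\perp}.
\]
By (A1), $\alpha_h$ therefore fixes $p_FMp_F$ pointwise. The union of these
corners is $\sigma$-weakly dense in $M$, and every $*$-automorphism of $M$
is normal. Hence $\alpha_h=\id$.
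\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Write $M=M_f\oplus M_\infty$ with $M_f$ finite and $M_\infty$ properly
infinite, omitting a zero summand. Then
$\E(M)=\E(M_f)\times\E(M_\infty)$. A Cartesian product of effect algebras,
each carrying a sequential product, has a unique sequential product if and
only if each factor has \cite[Theorem~4.6]{GG05}. By
Proposition~\ref{infinite}, it remains to show that $\E(M_f)$ has a unique
sequential product exactly when $M_f$ is abelian.

If $M_f$ is abelian, then $a\circ b=ab$ by Lemma~\ref{linear}(i). Otherwise
there are a projection $p\in M_f$ and a nonzero $v\in pM_fp^\perp$. By
Lemma~\ref{finite}, every $\circ_t$ is a sequential product on $\E(M_f)$.
For $a=\lambda p+p^\perp$ with $0<\lambda<1$, the corresponding map $L_a$
sends $v$ to $\lambda^{1/2+it}v$. So the products $\circ_t$, $t\in\R$, are
pairwise distinct.

The last assertion of the theorem follows because $B(H)$ is properly
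infinite when $\dim H=\infty$.
\end{proof}

\end{document}
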